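\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\Ks}{\mathcal K^*_D}
\newcommand{\SD}{\mathcal S_D}
\newcommand{\HH}{\mathcal H}
\newcommand{\se}{\sigma_{ess}}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\finproof}{\hfill\rule{2mm}{2mm}\medbreak}

\title{The negative spectrum of the Neumann-Poincar\'e operator on circumscribed polytopes via folding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The plasmonic resonances of a small particle are described by the spectrum of the Neumann-Poincar\'e (NP) operator. On a polyhedron, each edge contributes an explicit interval to this spectrum. M.~de Le\'on-Contreras and K.-M.~Perfekt asked whether a convex vertex can produce spectrum below these intervals, a question left open even for the cube. We prove that for every convex polytope of $\R^d$, $d\geq3$, circumscribed about a ball, the non-positive part of the NP spectrum is exactly $[-\frac12(1-\frac\alpha\pi),0]$, where $\alpha$ is the smallest dihedral angle. This covers all simplices and all regular polytopes, and extends to every dimension a planar theorem of S.~Werner. We also show that a convex vertex with three faces never produces spectrum below that of its edges, while one with four or more faces can. The main tool is an optimal folding of the polytope onto its exterior, built from a concave envelope.
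\end{abstract}

\section{Introduction}

The response to light of a metallic particle $D$, much smaller than the wavelength, is governed by the equation $-\mathrm{div}(a\nabla u)=f$, where $a=1$ outside $D$ and $a=k$ in $D$. At optical frequencies $k$ is close to the negative real axis, and resonances occur at the values of $k$ for which the equation is ill-posed. Through the relation $\lambda=\frac{k+1}{2(k-1)}$, these values correspond to the spectrum of the Neumann-Poincar\'e operator $\Ks$ on the energy space~\cite{KPS}. The negative part of the spectrum, which is the subject of this paper, corresponds to $-1<k<0$.
\medskip

For a smooth particle $\Ks$ is compact, and we refer to~\cite{GHS} for recent criteria for the existence of negative eigenvalues. Corners create essential spectrum. For a convex polygon with smallest angle $\alpha$, Perfekt and Putinar~\cite{PP} proved that
\begin{equation}\label{lpm}
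\se(\Ks)=[\lambda_-,\lambda_+],\qquad \lambda_\pm=\pm\frac12\Big(1-\frac\alpha\pi\Big).
\end{equation}
Bonnetier and Zhang~\cite{BZ} gave a second proof, in two steps. Inside the interval, they truncate corner singularity functions to obtain singular Weyl sequences. Outside, inspired by~\cite{Nguyen}, they fold the corner onto its complement by a dilation of the angular variable. For some polygons more is known. Following work of K\"uhnau~\cite{Kuhnau}, Werner~\cite{Werner} showed by quasiconformal reflection that if a polygon is circumscribed about a circle, then the trivial eigenvalue $1/2$ is the only point of the spectrum outside $[\lambda_-,\lambda_+]$.
\medskip

In three dimensions, a wedge of angle $\alpha$ has spectrum $[\lambda_-,\lambda_+]$, see~\cite{Perfekt}, but vertices contribute as well. De Le\'on-Contreras and Perfekt~\cite{LP} proved that the essential spectrum of a Lipschitz polyhedron is the union of the spectra of its tangent cones at the vertices. They also proved that the spectrum of a convex polyhedral cone with smallest dihedral angle $\alpha$ has the form
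\begin{equation}\label{mu}
[-\mu_-,\lambda_-)\cup[\lambda_-,\lambda_+]\cup(\lambda_+,\mu_+],
\end{equation}
where one writes $\mu_-=0$ if the first interval is empty. They characterized $\mu_+$, and asked whether $\mu_-=0$ for convex cones. For the octant, the computations of Helsing and Perfekt~\cite{HP} suggest that $\mu_-=0$ and $\mu_+\approx0.34726$, so that the essential spectrum of the cube should start at $-1/4$. The best rigorous lower bound that we know of is $-3/8$. It comes from the reflections of Bonnet-Ben Dhia, Chesnel and Ciarlet~\cite{BCC}, which handle a cubic corner when $k\notin[-7,-1/7]$.
\medskip

Our purpose is to answer this question, and to go beyond the essential spectrum. We show that if $D\subset\R^d$, $d\geq3$, is a convex polytope or a convex polyhedral cone circumscribed about a ball, then
\[
\sigma(\Ks)\cap(-\infty,0]=[\lambda_-,0].
\]
Thus the whole spectrum of the cube starts at $-1/4$, and that of any tetrahedron starts at the value given by its sharpest edge. It also follows that $\mu_-=0$ for every convex cone with three faces. An elementary example shows that for any larger number of faces, $\mu_-$ can be arbitrarily close to $1/2$ while all dihedral angles are obtuse. We do not determine the upper endpoint $\mu_+$.
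\medskip

We follow the two steps of~\cite{BZ}. The first carries over with little change. The second requires a single folding of the whole polytope which, at every point, is no worse than the angular dilation at the sharpest edge. We look for it in the form $x\mapsto x-2\Phi\nabla\Phi/|\nabla\Phi|^2$. The use of reflections to bound NP eigenvalues goes back to Ahlfors~\cite{Ahlfors}, and reflections of this form to Epstein~\cite{Epstein}. Our function $\Phi$ is an envelope over the balls contained in $D$, as in the definition of the Kulkarni-Pinkall metric~\cite{KP}, which corresponds to the radial profile $1-t^2$. The new ingredient is the choice of profile. We read it off the planar angular dilation, and show that it then gives the sharp bound near the faces of all dimensions at once.
\medskip

The plan of the paper is as follows. Section~2 fixes the notation and recalls the variational description of $\Ks$. In Section~3 we construct singular Weyl sequences along an edge. The folding map is built and estimated in Section~4. Section~5 contains the characterization of the negative spectrum, its local version, and the counterexample.

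\section{The NP operator and the balance of energies}

In all that follows, $d\geq3$ and
\[
D=\{x\in\R^d:\ x\cdot\nu_i<b_i,\ 1\leq i\leq N\},\qquad|\nu_i|=1,
\]
is a non-empty set, defined without redundant inequalities. We assume that $D$ is either bounded (a \emph{polytope}), or a cone with a single vertex (a \emph{cone}). Faces of dimension $d-1$ are called facets, and faces of dimension $d-2$ ridges. If the facets $i$ and $j$ meet along a ridge, their dihedral angle $\alpha_{ij}\in(0,\pi)$ satisfies
\begin{equation}\label{dihedral}
|\nu_i-\nu_j|=2\cos(\alpha_{ij}/2).
\end{equation}
We denote by $\alpha$ the smallest dihedral angle, define $\lambda_-$ by~\eqref{lpm}, and set
\begin{equation}\label{kappa}
\gamma=\frac\alpha2,\qquad\kappa=\frac{\pi-\gamma}{\gamma}>1,\qquad\text{so that}\quad\lambda_-=\frac12-\frac{\kappa}{\kappa+1}.
\end{equation}
We say that $D$ is \emph{circumscribed} if it contains a ball tangent to all the hyperplanes $x\cdot\nu_i=b_i$. Simplices and regular polytopes are circumscribed. So is every cone with exactly $d$ facets, since its normals are linearly independent.
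\medskip

Let $\dot H^1$ be the completion of $C_c^\infty(\R^d)$ for the norm $\|\nabla u\|_{L^2}$. We write
\[
E^-(u)=\int_D|\nabla u|^2,\qquad E^+(u)=\int_{\R^d\setminus D}|\nabla u|^2 .
\]
The Poincar\'e variational operator $T_D$ is the self-adjoint operator on $\dot H^1$ with quadratic form $E^-$. A function with zero trace on $\partial D$ is the sum of a function that vanishes outside $D$ and one that vanishes in $D$, on which $T_D$ acts as $1$ and $0$ respectively. Let $\HH$ be the orthogonal complement of the functions with zero trace. It is invariant under $T_D$, and its elements satisfy the Dirichlet principle:
\begin{equation}\label{dirichlet}
E^\pm(w)\leq E^\pm(v)\quad\text{if $w\in\HH$ and $v\in\dot H^1$ have the same trace on $\partial D$.}
\end{equation}

Let $G$ be the decaying fundamental solution of $-\Delta$. For $f\in L^2(\partial D)$ with compact support, set
\[
\SD f(x)=\int_{\partial D}G(x-y)f(y)\,ds(y),\qquad
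\Ks f(x)=-\mathrm{p.v.}\!\int_{\partial D}\nu(x)\cdot\nabla G(x-y)f(y)\,ds(y),
\]
where $\nu$ is the outward normal. The energy space is the completion of these densities for the norm $\|\nabla\SD f\|_{L^2}$. When $D$ is bounded, it is $H^{-1/2}(\partial D)$. The spectrum of $\Ks$ always refers to this space. The next statement is a standard consequence of Green's formula and of the jump relations (see~\cite{KPS,BZ}, and~\cite{Perfekt,LP} for the energy space of a cone).

\begin{proposition}\label{prop_T}
The map $\SD$ is unitary from the energy space onto $\HH$, and $T_D\SD=\SD(\frac12I-\Ks)$. In particular,
\begin{equation}\label{bottom}
\min\sigma(\Ks)=\frac12-\sup_{w\in\HH\setminus\{0\}}\frac{E^-(w)}{E^-(w)+E^+(w)},
\end{equation}
and a number $\beta\in(0,1)$ belongs to $\se(T_D)$ if and only if $\frac12-\beta\in\se(\Ks)$.
\end{proposition}

\section{Edge singularities and singular Weyl sequences}

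The following result is known for $d=3$~\cite{LP}. We include a proof, which is that of~\cite{BZ} with an additional cut-off along the ridge.

\begin{proposition}\label{prop_Weyl}
The interval $[\lambda_-,0]$ is contained in $\se(\Ks)$.
\end{proposition}

\pf
Near an interior point of a ridge of angle $\alpha$, choose cylindrical coordinates $(r,\theta,z)$, $z\in\R^{d-2}$, in which $D$ is given by $|\theta|<\gamma$. Let $\lambda\in(\lambda_-,0)$ and $\beta=\frac12-\lambda$. Since $1<\beta/(1-\beta)<\kappa$, there exists $\xi>0$ such that
\begin{equation}\label{dispersion}
\frac{\beta}{1-\beta}=\frac{\tanh(\xi(\pi-\gamma))}{\tanh(\xi\gamma)} .
\end{equation}
Let $\varphi$ be the odd, continuous, $2\pi$-periodic function given by
\[
\varphi(\theta)=\frac{\sinh(\xi\theta)}{\sinh(\xi\gamma)}\ \text{ on }[0,\gamma],\qquad
\varphi(\theta)=\frac{\sinh(\xi(\pi-\theta))}{\sinh(\xi(\pi-\gamma))}\ \text{ on }[\gamma,\pi].
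\]
Set $a=\beta-1$ in $D$ and $a=\beta$ outside. By~\eqref{dispersion}, $a\varphi'$ is continuous, so that $\mathrm{div}(a\nabla(r^{i\xi}\varphi))=0$ for $r>0$.

Fix non-zero functions $g\in C_c^\infty(-2,-1)$ and $\chi\in C_c^\infty(\R^{d-2})$, the latter supported near $0$. For small $\e>0$, define
\[
g_\e(s)=\e^{1/2}g(\e s),\qquad u_\e=\chi(z)\,g_\e(\ln r)\,r^{i\xi}\varphi(\theta).
\]
The norms $\|\nabla u_\e\|_{L^2}$ are bounded above and below, and the measure of the support of $u_\e$ tends to $0$. Hence $u_\e\rightharpoonup0$ in $\dot H^1$. As the cut-offs do not depend on $\theta$,
\[
\mathrm{div}(a\nabla u_\e)=a\varphi\,r^{i\xi-2}\Big[\chi\,(g_\e''+2i\xi g_\e')(\ln r)+r^2g_\e(\ln r)\Delta\chi\Big].
\]
The function $a\varphi$ has zero mean in $\theta$. For $v\in C_c^\infty(\R^d)$, the Poincar\'e inequality on the circle thus gives $|\int a\varphi v\,d\theta|\leq Cr(\int|\nabla v|^2d\theta)^{1/2}$. By the Cauchy-Schwarz inequality,
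\[
\Big|\int a\nabla u_\e\cdot\nabla v\Big|\leq C\big(\|g_\e''\|_{L^2}+\|g_\e'\|_{L^2}+\|e^{2s}g_\e\|_{L^2}\big)\|\nabla v\|_{L^2}\leq C\e\|\nabla v\|_{L^2}.
\]
In other words $(\beta I-T_D)u_\e\to0$, so that $\beta\in\se(T_D)$. We conclude with Proposition~\ref{prop_T}, since the essential spectrum is closed.
\finproof

\section{Construction of a folding map}

In this section, $\gamma\in(0,\pi/2)$ is arbitrary and $\kappa=(\pi-\gamma)/\gamma$. A ball $B(c,r)$ is contained in $D$ if and only if $r+c\cdot\nu_i\leq b_i$ for all $i$. To such a ball we attach the set
\[
Q(c,r)=\mathrm{conv}\{\nu_i:\ r+c\cdot\nu_i=b_i\}.
\]
We make the following assumption.
\begin{itemize}
\item[(H)] For every ball $B(c,r)\subset D$, the one-dimensional faces of $Q(c,r)$ have length at most $2\cos\gamma$.
\end{itemize}
Here $Q(c,r)$ counts as a face of itself.

\begin{lemma}\label{lem_H}
If $D$ is circumscribed and its dihedral angles are at least $2\gamma$, then {\rm(H)} holds.
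\end{lemma}

\pf
After a translation and a dilation, all the $b_i$ equal $1$. A non-empty $Q(c,r)$ is then the face of $Q=\mathrm{conv}\{\nu_1,\dots,\nu_N\}$ on which $q\mapsto c\cdot q$ is maximal. If $D$ is a polytope, $Q$ is its polar. If $D$ is a cone with vertex $V$, then $V\cdot\nu_i=1$ for all $i$, and $Q$ is a cross-section of the normal cone at $V$. In both cases, the one-dimensional faces of $Q$ are the segments $[\nu_i,\nu_j]$ such that the facets $i$ and $j$ meet along a ridge. Their lengths are given by~\eqref{dihedral}.
\finproof

The rest of the section is devoted to the proof of

\begin{theorem}\label{thm_ext}
Under assumption {\rm(H)}, there is a bounded linear operator $\mathcal R$ on $\dot H^1$ such that, for all $u\in\dot H^1$,
\[
\mathcal Ru=u\ \text{ outside }D,\qquad E^-(\mathcal Ru)\leq\kappa\,E^+(u).
\]
\end{theorem}

\subsection{Folding a ball}

Let $m=(\kappa+1)/2$ and $n=(\kappa-1)/2$, so that $m-n=1$, $m+n=\kappa$ and $m\gamma=\pi/2$. For $0<\psi\leq\gamma$, we set
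\begin{equation}\label{profile}
t=\frac{\sin\psi}{\sin\gamma\,\sin m\psi},\qquad\rho=\frac{\sin\kappa\psi}{\sin\gamma\,\sin m\psi}.
\end{equation}
These formulas come from the planar folding of the sector $|\theta|<\gamma$, which sends $e^{i\psi}$ to $e^{i(\pi-\kappa\psi)}$. The line through these two points meets the bisector at the center of a disk inscribed in the sector, and $t,\rho$ are their distances to this center, in units of the radius.

We have $t=\rho=1$ at $\psi=\gamma$. As $\psi\to0$, $t$ tends to $t_0:=1/(m\sin\gamma)$ and $\rho$ tends to $\kappa t_0$. We complete~\eqref{profile} by setting
\begin{equation}\label{power}
\rho=\kappa t_0\,(t_0/t)^{p_0}\quad\text{for }0<t\leq t_0,\qquad p_0=\frac{3\kappa+1}{\kappa+3}>1 .
\end{equation}

\begin{lemma}\label{lem_profile}
Formulas \eqref{profile} and \eqref{power} define a decreasing function $\rho(t)$ of class $C^1$ on $(0,1]$, and
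\begin{equation}\label{qc}
1<\frac\rho t\leq|\rho'|\leq\kappa\,\frac\rho t\qquad\text{for }0<t<1 .
\end{equation}
For $t_0\leq t<1$, that is for $0\leq\psi<\gamma$, we have moreover
\begin{gather}
\rho+t=\frac{2\cos n\psi}{\sin\gamma},\qquad(\rho+t)\tan n\psi=(\rho-t)\tan m\psi,\label{sumdiff}\\
\frac{\sin^2m\psi}{|\rho'|-1}+\frac{\cos^2m\psi}{\rho/t-1}=\frac1{\kappa-1}.\label{key}
\end{gather}
\end{lemma}

\pf
The function $h(s)=s\cot s$ is strictly decreasing and concave on $(0,\pi)$, and $\psi<m\psi<\kappa\psi<\pi$. Since
\[
\psi\frac{d\ln t}{d\psi}=h(\psi)-h(m\psi)>0,\qquad\psi\frac{d\ln\rho}{d\psi}=h(\kappa\psi)-h(m\psi)<0,
\]
$\rho$ is a decreasing function of $t$, with
\[
p:=-\frac{t\rho'}{\rho}=\frac{h(m\psi)-h(\kappa\psi)}{h(\psi)-h(m\psi)} .
\]
As $m\psi$ is the midpoint of $\psi$ and $\kappa\psi$, the concavity of $h$ gives $p\geq1$. The inequality $p\leq\kappa$ reads
\[
2m^2\cot m\psi\leq\kappa(\cot\psi+\cot\kappa\psi)=\frac{2\kappa\sin m\psi\cos m\psi}{\sin\psi\,\sin\kappa\psi}.
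\]
Since $\cos m\psi\geq0$, it follows from
\[
\frac{\sin\psi}{\psi}\,\frac{\sin\kappa\psi}{\kappa\psi}\leq\Big(\frac{\sin m\psi}{m\psi}\Big)^2,
\]
which holds because $\ln(\sin s/s)$ is concave on $(0,\pi)$. When $\psi\to0$, $p$ tends to $(\kappa^2-m^2)/(m^2-1)=p_0$. Hence $\rho$ is $C^1$ and $1\leq p\leq\kappa$ on all of $(0,1]$. As $\rho>1>t$ on $(0,1)$, this proves~\eqref{qc}.

The addition formulas give
\[
t\sin\gamma=\cos n\psi-\cot m\psi\,\sin n\psi,\qquad\rho\sin\gamma=\cos n\psi+\cot m\psi\,\sin n\psi,
\]
whence~\eqref{sumdiff}. Using $|\rho'|-1=-d(\rho+t)/dt$ and $\rho/t-1=(\rho-t)/t$, we also obtain from them
\begin{align*}
\frac{\sin^2m\psi}{|\rho'|-1}&=\frac m{2n}-\frac12\sin^2m\psi-\frac12\sin m\psi\cos m\psi\cot n\psi,\\
\frac{\cos^2m\psi}{\rho/t-1}&=-\frac12\cos^2m\psi+\frac12\sin m\psi\cos m\psi\cot n\psi .
\end{align*}
The sum is $(m-n)/(2n)=1/(\kappa-1)$. The case $\psi=0$ follows by continuity.
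\finproof

On the closed unit ball we now define the radial function
\[
\Psi(y)=\exp\Big(-\int_0^{|y|}\frac{2\,ds}{\rho(s)-s}\Big).
\]
It is continuous, positive in the open ball, and zero on the sphere. Its derivatives with respect to $t=|y|$ are
\begin{equation}\label{dPsi}
\Psi'=-\frac{2\Psi}{\rho-t}<0,\qquad\Psi''=\frac{2(1+\rho')\Psi}{(\rho-t)^2}<0 .
\end{equation}
Near $t=0$, $\Psi'/t$ and $\Psi''$ are $O(t^{p_0-1})$. Thus $\Psi$ is $C^2$ and strictly concave in the open ball, and $\nabla^2\Psi(y)$ is negative definite for $y\neq0$. By~\eqref{dPsi}, the matrix
\begin{equation}\label{M0}
M_0(y)=I-\frac{2\Psi}{|\nabla\Psi|^2}\nabla^2\Psi
\end{equation}
has the eigenvalue $|\rho'|$ in the direction of $y$, and the eigenvalue $\rho/t$ on $y^\perp$. We shall also use the vector
\begin{equation}\label{defq}
q(y)=\frac{-\nabla\Psi(y)}{\Psi(y)-y\cdot\nabla\Psi(y)}=\frac{2}{\rho+t}\,\frac y{|y|}.
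\end{equation}
By Lemma~\ref{lem_profile}, $|q|$ increases strictly from $0$ to $1$ with $t$, and equals $\sin\gamma$ at $t=t_0$.

\subsection{Folding the polytope}

For $x\in D$, we set
\begin{equation}\label{defPhi}
\Phi(x)=\max\Big\{r\,\Psi\Big(\frac{x-c}r\Big):\ |x-c|\leq r,\ \ r+c\cdot\nu_i\leq b_i\ \text{for all }i\Big\},
\end{equation}
where the expression is taken to be $0$ if $r=0$. The constraints imply that $|c|\leq|x|+r$ and $r\leq\frac12(b_1+b_2)+\frac12|\nu_1+\nu_2|\,|c|$. Since $|\nu_1+\nu_2|<2$, the pairs $(c,r)$ range over a compact set, locally uniformly in $x$. The maximum is therefore attained, and it is positive. At a maximizer, $r>0$ and $y=(x-c)/r$ satisfies $|y|<1$.

\begin{lemma}\label{lem_Phi}
The function $\Phi$ is concave and locally $C^{1,1}$ in $D$. The maximizer in~\eqref{defPhi} is unique, and
\begin{equation}\label{optimal}
\Phi(x)=r\Psi(y),\qquad\nabla\Phi(x)=\nabla\Psi(y),\qquad q(y)\in Q(c,r).
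\end{equation}
On the open set $D'=\{x\in D:\nabla\Phi(x)\neq0\}$, the quantities $y$, $r$, $c$ are locally Lipschitz functions of $x$.
\end{lemma}

\pf
The function $r\Psi((x-c)/r)$ is concave in $(x,c,r)$, and the constraints define a convex set. Hence $\Phi$ is concave.

When $x$ stays in a compact subset of $D$, $\Phi(x)$ is bounded below and $r$ is bounded above. So $r$ and $1-|y|$ stay away from $0$ at any maximizer. The function $z\mapsto r\Psi((z-c)/r)$ touches $\Phi$ from below at $x$, and its second derivatives are uniformly bounded on a ball of fixed radius around $x$. Consequently
\[
0\leq2\Phi(x)-\Phi(x+z)-\Phi(x-z)\leq C|z|^2
\]
for small $z$. This shows that $\Phi$ is locally $C^{1,1}$, and the contact gives $\nabla\Phi(x)=\nabla\Psi(y)$.

The map $\nabla\Psi$ is injective, and is a local diffeomorphism away from $0$. Thus $y$, $r=\Phi(x)/\Psi(y)$ and $c=x-ry$ are determined by $x$, and are locally Lipschitz on $D'$.

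Finally, the gradient of $r\Psi((x-c)/r)$ with respect to $(c,r)$ is $(-\nabla\Psi(y),\Psi(y)-y\cdot\nabla\Psi(y))$. At the maximum, it is a combination with non-negative coefficients of the vectors $(\nu_i,1)$ of the active constraints. Its last component is positive, and dividing by it gives $q(y)\in Q(c,r)$.
\finproof

The folding map is defined on $D'$ by
\begin{equation}\label{defF}
F(x)=x-\frac{2\Phi(x)}{|\nabla\Phi(x)|^2}\nabla\Phi(x)=x+r\,(\rho(t)-t)\frac y{|y|},\qquad t=|y| .
\end{equation}

\begin{lemma}\label{lem_F}
The map $F$ is locally Lipschitz and injective from $D'$ into $\R^d\setminus\overline D$. Every $x_0\in\partial D$ has a neighborhood in which $D'$ coincides with $D$, and $F(x)\to x_0$ as $x\to x_0$.
\end{lemma}

\pf
The regularity follows from Lemma~\ref{lem_Phi}. Let $x^*=F(x)$ and $\mu=|\nabla\Phi(x)|^2/(4\Phi(x))$. Then $\Phi(x)=\mu|x-x^*|^2$ and $\nabla\Phi(x)=2\mu(x-x^*)$. By concavity, for all $z\in D$,
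\[
0<\Phi(z)\leq\Phi(x)+\nabla\Phi(x)\cdot(z-x)=\mu|z-x^*|^2-\mu|z-x|^2 .
\]
As $x^*\neq x$, this excludes $x^*\in\overline D$. It also shows that $x$ is the only point of $D$ where $\Phi(z)/|z-x^*|^2$ is maximal. Hence $x^*$ determines $x$.

Now let $x\to x_0\in\partial D$. Since $B(c,r)\subset D$, we have $r(1-t)\leq\mathrm{dist}(x,\partial D)\to0$. If $t\to0$ along a sequence, then $r\to0$, so that $\Phi(x)\to0$ and $\nabla\Phi(x)\to0$ by~\eqref{optimal}. The concavity inequality then gives $\Phi\leq0$ in $D$, which is false. So $t$ stays away from $0$. Therefore $x\in D'$, and $|F(x)-x|=r(\rho-t)\leq Cr(1-t)\to0$.
\finproof

\subsection{Controlling the distortion}

\begin{proposition}\label{prop_dist}
Under assumption {\rm(H)}, the operator norm of the Jacobian matrix of $F$ satisfies
\[
\|\nabla F\|^2\leq\kappa\,|\det\nabla F|\qquad\text{a.e. in }D'.
\]
\end{proposition}

\pf
With $\omega=\nabla\Phi/|\nabla\Phi|$, differentiation of~\eqref{defF} gives
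\[
\nabla F=(I-2\,\omega\otimes\omega)M,\qquad M=I-\frac{2\Phi}{|\nabla\Phi|^2}\nabla^2\Phi .
\]
The first factor is orthogonal, and $M\geq I$ because $\Phi$ is concave. The singular values of $\nabla F$ are thus the eigenvalues $s_1\geq\dots\geq s_d\geq1$ of $M$. It suffices to prove that
\begin{equation}\label{goal}
s_1\leq\kappa s_2 .
\end{equation}

\noindent{\it Step 1. Computation of $M$.}
Given $x\in D'$, let $\Sigma$ be the smallest face of $Q(c,r)$ that contains $q=q(y)$. Let $L$ be the vector space parallel to $\Sigma$, and $j=\dim L$. Since $|q|<1$, we have $j\geq1$.

Only finitely many sets $\Sigma$ can occur, and the derivative of a locally Lipschitz function vanishes a.e. on any given level set. For almost every $x$, we may therefore differentiate the relation $q\in\Sigma+L$, and the relations $r+c\cdot\nu_i=b_i$ for the vertices $\nu_i$ of $\Sigma$. Denoting by a dot the derivative in a direction $\zeta\in\R^d$, we get $\dot q\in L$ and $\dot r=-\nu_i\cdot\dot c$ for all these vertices. Hence $\dot c\in L^\perp$ and $\dot r=-q\cdot\dot c$.

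Set $A=-\nabla^2\Psi(y)$ and $\eta=-\nabla^2\Phi(x)\zeta$. By~\eqref{optimal}, $\eta=A\dot y$. Differentiating $x=c+ry$ and~\eqref{defq}, we find
\begin{equation}\label{diff}
\zeta=\big[\dot c-(q\cdot\dot c)\,y\big]+rA^{-1}\eta,\qquad
\dot q=\frac{\eta-(y\cdot\eta)\,q}{\Psi-y\cdot\nabla\Psi}.
\end{equation}
We introduce the space
\[
X=\{v\in\R^d:\ v-(y\cdot v)\,q\in L\},
\]
which has dimension $j$ because $y\cdot q<1$, and the orthogonal projection $\Pi$ onto $X$. The second identity in~\eqref{diff} shows that $\eta\in X$. The bracket in the first is orthogonal to $X$, since its scalar product with $v\in X$ is $\dot c\cdot(v-(y\cdot v)q)=0$. It follows that $\Pi\zeta=r\,\Pi A^{-1}\eta$, that is,
\[
-\nabla^2\Phi(x)=\frac1r\big(\Pi A^{-1}|_X\big)^{-1}\Pi .
\]
In view of~\eqref{M0} and~\eqref{optimal}, this can be rewritten as
\begin{equation}\label{compress}
M-I=\big(\Pi\,(M_0-I)^{-1}|_X\big)^{-1}\Pi .
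\end{equation}

\noindent{\it Step 2. The case $j\geq2$.}
The eigenvalues of $M_0$ are $\rho/t$ and $|\rho'|$. By~\eqref{compress}, the $j$ largest eigenvalues of $M$ lie in $[\rho/t,|\rho'|]$. Then~\eqref{goal} follows from~\eqref{qc}.
\medskip

\noindent{\it Step 3. The case $j=1$.}
Now $\Sigma$ is a chord of the unit sphere. Write its unit direction as $e=\cos\vartheta\,\hat y+\sin\vartheta\,\tau$, where $\hat y=y/|y|$, $\tau$ is a unit vector orthogonal to $y$, and $0\leq\vartheta\leq\pi/2$. The line that carries $\Sigma$ passes through $q=|q|\hat y$, so its distance to the origin is $|q|\sin\vartheta$. By (H),
\[
|q|\sin\vartheta\geq\sin\gamma .
\]
In particular $|q|\geq\sin\gamma$, so that $t\geq t_0$ corresponds to some $\psi\in[0,\gamma)$. By~\eqref{sumdiff}, the above inequality reads $\sin\vartheta\geq\cos n\psi$, or $\cot\vartheta\leq\tan n\psi$.

Since $1-y\cdot q=(\rho-t)/(\rho+t)$, the line $X$ is spanned by $\frac{\rho+t}{\rho-t}\cos\vartheta\,\hat y+\sin\vartheta\,\tau$. It thus contains a unit vector $\sin\delta\,\hat y+\cos\delta\,\tau$, where $0\leq\delta<\pi/2$ and
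\[
\tan\delta=\frac{\rho+t}{\rho-t}\cot\vartheta\leq\frac{\rho+t}{\rho-t}\tan n\psi=\tan m\psi .
\]
We use successively~\eqref{compress}, the inequalities $\delta\leq m\psi$ and $|\rho'|\geq\rho/t$, and~\eqref{key}:
\[
\frac1{s_1-1}=\frac{\sin^2\delta}{|\rho'|-1}+\frac{\cos^2\delta}{\rho/t-1}
\geq\frac{\sin^2m\psi}{|\rho'|-1}+\frac{\cos^2m\psi}{\rho/t-1}=\frac1{\kappa-1}.
\]
Hence $s_1\leq\kappa$, and~\eqref{goal} holds in this case too.
\finproof

\subsection{Proof of Theorem~\ref{thm_ext}}

Let $u\in C_c^\infty(\R^d)$. We set $\mathcal Ru=u\circ F$ in $D'$, $\mathcal Ru=0$ in $D\setminus D'$, and $\mathcal Ru=u$ outside $D$.

When $x$ tends to a point of $D\setminus D'$, $|F(x)-x|=2\Phi/|\nabla\Phi|$ tends to infinity. So $\mathcal Ru$ vanishes near such points, and is locally Lipschitz in $D$. By Lemma~\ref{lem_F}, it is continuous across $\partial D$. Its support is bounded. This is clear for a polytope. For a cone with vertex at the origin, $\Phi$ is homogeneous of degree one, so that $x\cdot\nabla\Phi=\Phi$ and $|F(x)|=|x|$.

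Proposition~\ref{prop_dist}, the injectivity of $F$ and the area formula yield
\[
\int_D|\nabla\mathcal Ru|^2\leq\kappa\int_{D'}|(\nabla u)\circ F|^2\,|\det\nabla F|
=\kappa\int_{F(D')}|\nabla u|^2\leq\kappa E^+(u).
\]
Thus $\mathcal Ru-u$ belongs to $H^1(D)$, is continuous on $\overline D$ and vanishes on $\partial D$. It belongs to $H^1_0(D)$, so that $\mathcal Ru\in\dot H^1$. The operator $\mathcal R$ is linear, and extends to $\dot H^1$ by density.
\finproof

\section{Characterization of the negative spectrum}

From now on, $\gamma$ and $\kappa$ are again given by~\eqref{kappa}.

\subsection{Circumscribed polytopes and cones}

\begin{theorem}\label{thm_main}
Let $D\subset\R^d$, $d\geq3$, be a circumscribed polytope or cone with smallest dihedral angle $\alpha$. Then
\[
\sigma(\Ks)\cap(-\infty,0]=\se(\Ks)\cap(-\infty,0]=\Big[-\frac12\Big(1-\frac\alpha\pi\Big),\,0\Big].
\]
\end{theorem}

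\pf
By Lemma~\ref{lem_H}, Theorem~\ref{thm_ext} and~\eqref{dirichlet}, every $w\in\HH$ satisfies
\[
E^-(w)\leq E^-(\mathcal Rw)\leq\kappa E^+(w).
\]
Then~\eqref{bottom} and~\eqref{kappa} give $\min\sigma(\Ks)\geq\lambda_-$. Proposition~\ref{prop_Weyl} completes the proof.
\finproof

For $a=k$ in $D$ and $a=1$ outside, the form $\int a\nabla u\cdot\nabla\bar v$ is represented on $\dot H^1$ by $I+(k-1)T_D$. Theorem~\ref{thm_main} therefore has the following consequences.

\begin{corollary}
\begin{itemize}
\item[(i)] Let $D$ be as in Theorem~\ref{thm_main} and $-1\leq k<0$. The equation $-\mathrm{div}(a\nabla u)=f$ is well-posed in $\dot H^1$ if $k>-\alpha/(2\pi-\alpha)$, and is not Fredholm otherwise. For the cube, the threshold is $k=-1/3$, and $\min\sigma(\Ks)=-1/4$.
\item[(ii)] In~\eqref{mu}, $\mu_-=0$ for every circumscribed cone of $\R^3$, and in particular for every convex cone with three faces.
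\end{itemize}
\end{corollary}

\subsection{Polytopes with circumscribed vertices}

For the essential spectrum, a local assumption suffices. It holds for every simple polytope, that is, when each vertex belongs to exactly $d$ facets.

\begin{theorem}\label{thm_local}
Let $D$ be a polytope whose tangent cone at each vertex is circumscribed. Then $\se(\Ks)\cap(-\infty,0]=[\lambda_-,0]$.
\end{theorem}

\pf
By Proposition~\ref{prop_Weyl}, we only need to show that every $\lambda\in\se(\Ks)$ satisfies $\lambda\geq\lambda_-$. Let $\beta=\frac12-\lambda$, and let $w_\e\in\HH$ be a normalized singular Weyl sequence for $T_D$ and $\beta$. Then $E^-(w_\e)\to\beta$, $E^+(w_\e)\to1-\beta$, and $w_\e\to0$ in $L^2_{loc}$.

For a vertex $V$, let $C_V\supset D$ be the tangent cone. Let $U_V$ be the open set defined by the inequalities $x\cdot\nu_i<b_i$ of the facets that do not contain $V$, so that $C_V\cap U_V=D$. The sets $U_V$ cover $\overline D$. We choose real functions $\chi_V\in C_c^\infty(U_V)$ such that $\sum\chi_V^2\leq1$, with equality near $\overline D$.

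The dihedral angles of $C_V$ are at least $\alpha$. Theorem~\ref{thm_ext} thus provides an operator $\mathcal R_V$ for $C_V$, with the constant $\kappa$. The functions $v_{V,\e}=\mathcal R_V(\chi_Vw_\e)$ tend to $0$ weakly in $\dot H^1$, hence in $L^2_{loc}$. The function
\[
v_\e=\sum_V\chi_Vv_{V,\e}+\Big(1-\sum_V\chi_V^2\Big)w_\e
\]
equals $w_\e$ outside $D$. By~\eqref{dirichlet} and the Cauchy-Schwarz inequality,
\begin{align*}
E^-(w_\e)\leq E^-(v_\e)&\leq\sum_V\int_{C_V}|\nabla v_{V,\e}|^2+o(1)\\
&\leq\kappa\sum_V\int_{\R^d\setminus C_V}\chi_V^2|\nabla w_\e|^2+o(1)\leq\kappa E^+(w_\e)+o(1).
\end{align*}
In the limit $\beta\leq\kappa(1-\beta)$, which means that $\lambda\geq\lambda_-$.
\finproof

\subsection{Vertices with four or more faces}

We finally show that convexity alone does not imply $\mu_-=0$.

\begin{proposition}\label{prop_counter}
For every $N\geq4$ and $\delta>0$, there is a convex cone $D\subset\R^3$ with $N$ faces such that $\lambda_->-1/4$ and $\min\sigma(\Ks)<-1/2+\delta$.
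\end{proposition}

\pf
Start from the rectangle $(-1,1)\times(-\e,\e)$, and cut off a small corner $N-4$ times in succession. This gives a convex $N$-gon $P_\e$, which contains $(-\frac12,\frac12)\times(-\e,\e)$ and whose angles are at least $\pi/2$. Let
\[
D=\{x\in\R^3:\ x_3>0,\ (x_1,x_2)\in x_3P_\e\}.
\]
The outward normals of $D$ are positive multiples of $(e_i,-h_i)$, where the $e_i$ are the normals of $P_\e$ and $h_i>0$. For adjacent faces $e_i\cdot e_j+h_ih_j>0$. So all the dihedral angles are obtuse, and $\lambda_->-1/4$.

Fix a smooth function $\chi\geq0$, supported in the ball of radius $1/4$ around $(0,0,1)$ and positive at its center. In this ball, $D$ is given by $|x_2|<\e x_3$. Let
\[
u=\chi\,\max\Big(-1,\min\Big(1,\frac{x_2}{\e x_3}\Big)\Big),
\]
and let $w$ be the orthogonal projection of $u$ onto $\HH$, which has the same trace as $u$. By~\eqref{dirichlet}, $E^+(w)\leq\|\nabla\chi\|_{L^2}^2$. On the other hand, $w=\pm\chi$ on the faces $x_2=\pm\e x_3$. The Cauchy-Schwarz inequality on the segments parallel to the $x_2$-axis gives $E^-(w)\geq C^{-1}/\e$ for small $\e$. We conclude with~\eqref{bottom}.
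\finproof

For these cones $\mu_->1/2-\delta$. By the localization theorem of~\cite{LP} recalled in the introduction, their spectrum lies in the essential spectrum of the pyramids $D\cap\{x_3<1\}$, whose dihedral angles stay away from $0$ as $\e\to0$. The assumption on the vertices in Theorem~\ref{thm_local} therefore cannot be dropped. Nor does that assumption exclude eigenvalues below $\lambda_-$. Indeed, the essential spectrum of the box $(-1,1)\times(-\e,\e)\times(-1,1)$ starts at $-1/4$ by Theorem~\ref{thm_local}, while a test function of the same type shows that the bottom of its spectrum tends to $-1/2$.

\end{document}
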